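\documentclass[pra,amsfonts,tightenlines,12pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Technical remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dk}{\frac{dk}{(2\pi)^d}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{Strong approximation for quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be the position of a translation-invariant quantum random walk on $\ZZ^d$, and let $Y$ be the weak limit of $X_n/n$. We prove that, if the initial position has finite moments, $X_n$ and $Y$ can be coupled so that $\PP(|X_n-nY|>R)\le C/R$ for all $R>0$, with $C$ independent of $n$. This holds in every dimension and for every finite coin, with no condition on the crossings or the curvature of the eigenvalues. It yields the rate $n^{-1}\log n$ in the Wasserstein distance, together with bounds of Berry--Esseen type. Both the tail $1/R$ and the Wasserstein rate are attained by the Hadamard walk. The proof uses Fourier transforms and a smooth form of the mean value theorem.
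\end{abstract}
\maketitle

\section{Introduction}

Consider a classical random walk $X_n$ whose steps are independent and identically distributed, with mean $0$, variance $1$ and an exponential moment. The central limit theorem describes $X_n$ on the scale $\sqrt n$, and it has two well-known refinements. The Berry--Esseen theorem bounds the error in the distribution function by $Cn^{-1/2}$. The strong approximation of Koml\'os, Major and Tusn\'ady \cite{kmt} places the walk and standard normal variables $Z_n$ on one probability space, in such a way that
\begin{equation}
X_n=\sqrt n\,Z_n+O(\log n)\quad\text{almost surely.}
\end{equation}
Thus the limit law remains accurate on scales far below the one used to define it.

A quantum random walk spreads on the scale $n$. Konno \cite{konno} found the weak limit $Y$ of $X_n/n$ for two-state walks on the line. Grimmett, Janson and Scudo \cite{gjs} identified $Y$ as a group velocity and treated $\ZZ^d$ under a smoothness hypothesis on the eigenvectors. Sako \cite{sako} proved convergence for all analytic translation-invariant walks. In terms of couplings, these theorems say that $X_n-nY$ can be made $o(n)$ in probability. Finer information includes first-order corrections to the characteristic function \cite{avww}, local asymptotics on the line \cite{st,cj}, and exponential bounds outside the region of propagation \cite{cjww}.

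The closest work to ours is that of Hinrichs and Mittenb\"uhler \cite{hm}. For walks on $\ZZ$ they prove the rate $n^{-1/3}$ in the L\'evy metric. For two-state coins with non-zero entries they prove that $n^{-1/3}$ is the exact rate in the Kolmogorov metric. They name higher dimensions as a natural next problem. We show here that, in every dimension, $X_n-nY$ can be made \emph{bounded} in probability, and we find the optimal bound on its tail. Positions at different times have no canonical joint law, so each coupling concerns a single $n$.

The setting is as follows. A state is a unit vector $\psi\in\ell^2(\ZZ^d;\CC^N)$, which we identify with $\Psi(k)=\sum_x\psi(x)e^{ix\cdot k}$ on the torus $\KK^d=(\RR/2\pi\ZZ)^d$, equipped with the measure $dk/(2\pi)^d$. A \emph{walk} is a real-analytic map $k\mapsto U(k)$ from $\KK^d$ to the unitary $N\times N$ matrices. This includes all translation-invariant walks of finite range, and in particular those of \cite{gjs}, where $U(k)$ is a diagonal matrix of shifts times a coin. The state and the position at time $n$ are given by
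\begin{equation}
\Psi_n(k)=U(k)^n\Psi_0(k),\qquad \PP(X_n=x)=|\psi_n(x)|^2 .
\end{equation}
Near almost every $k$ there is a smooth spectral decomposition $U=\sum_je^{i\omega_j}P_j$, as we shall see. The law of $Y$ is defined by
\begin{equation}\label{Y}
E f(Y)=\int_{\KK^d}\sum_j f\bigl(\nabla\omega_j(k)\bigr)\,|P_j(k)\Psi_0(k)|^2\,\dk .
\end{equation}
It has bounded support, since $|\partial_i\omega_j|\le\|\partial_iU\|$. Unless stated otherwise we assume, as in \cite{gjs}, that $X_0$ has all moments, which means that $\Psi_0$ is $C^\infty$. Constants $C,c>0$ may depend on $U$ and $\Psi_0$, but never on $n$.

Our main result, Theorem \ref{Td}, provides for each $n$ a coupling such that
\begin{equation}\label{main}
\PP\bigl(|X_n-nY|>R\bigr)\le C/R\qquad\text{for all }R>0 .
\end{equation}
In Section II we develop the method, apply it on the line, and show that \eqref{main} is optimal. Section III deals with general $d$, where the eigenvalues may be singular. Two features are worth noting at once: the error in \eqref{main} does not grow with time, and its tail obeys the same bound for all walks in all dimensions.

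\section{Strong approximation for one-dimensional quantum walks}

We first isolate the properties of the spectrum that we need. We state them, and carry out the argument, for general $d$, so that nothing has to be repeated in Section III. Call a walk \emph{regular} if there are a $1$-Lipschitz function $\delta:\KK^d\to[0,1]$ and a function $b\ge1$ on $\{\delta>0\}$ with the following properties.
\begin{enumerate}
\item[(i)] $\meas\{\delta\le r\}\le Cr$ for all $r>0$.
\item[(ii)] $b$ is integrable, and $b\le C/\delta$.
\item[(iii)] Suppose $\delta_0=\delta(k_0)>0$. On the ball $|k-k_0|<\delta_0/4$ we have $b(k_0)\le Cb(k)$, and there is a smooth spectral decomposition $U=\sum_je^{i\omega_j}P_j$. For each $j$ there are real matrix functions $\Gamma_1,\dots,\Gamma_d$ on this ball such that the Hessian $H$ of $\omega_j$ satisfies
\begin{equation}\label{conn}
\partial_iH=\Gamma_i^{T}H+H\Gamma_i,\qquad i=1,\dots,d.
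\end{equation}
Moreover, for all multi-indices $\alpha$, and with constants independent of $k_0$,
\begin{equation}\label{bounds}
|\partial^\alpha\Gamma_i|\le C_\alpha\delta_0^{-1-|\alpha|},\qquad
|\partial^\alpha\nabla P_j|\le C_\alpha\, b(k_0)\,\delta_0^{-|\alpha|}.
\end{equation}
\end{enumerate}

Every walk on $\ZZ$ is regular. Indeed, by Rellich's theorem \cite[Theorem II.1.10]{kato}, the $e^{i\omega_j}$ and $P_j$ may be chosen analytic on $\RR$, and a shift by $2\pi$ permutes them. Let $Z\subset\KK$ be the finite set of zeros of those $\omega_j''$ that do not vanish identically. Take $\delta=\min\{1,\dist(\cdot,Z)\}$, $b=1$ and $\Gamma=\omega_j'''/(2\omega_j'')$, with $\Gamma=0$ if $\omega_j''\equiv0$. The only singularities of $\Gamma$ are simple poles in $Z$, so (i)--(iii) hold.

Condition \eqref{conn} gives a mean value theorem in which the intermediate point depends smoothly on the endpoints, with bounds that require no lower bound on the Hessian. The proof follows Moser's deformation method \cite{moser}, and the lemma will be used in the manner of Kuranishi's change of variables for pseudodifferential operators.

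\begin{lemma}\label{mvt}
Let $\omega$ be a smooth real function on the unit ball of $\RR^d$ whose Hessian satisfies \eqref{conn}, with $|\partial^\alpha\Gamma_i|\le K_\alpha$ for all $\alpha$. There are $\rho\in(0,\frac14]$ and a smooth map $\Phi(k,t)=k+O(|t|^2)$, defined for $|k|<\frac12$ and $|t|<\rho$, such that
\begin{equation}\label{mv}
\omega\bigl(\Phi(k,t)+\tfrac12t\bigr)-\omega\bigl(\Phi(k,t)-\tfrac12t\bigr)=t\cdot\nabla\omega(k).
\end{equation}
Each $\Phi(\cdot,t)$ is a diffeomorphism onto a set containing the ball of radius $\frac14$. The number $\rho$, and bounds for all derivatives of $\Phi$, depend only on $d$ and the $K_\alpha$.
\end{lemma}

\begin{proof}
For $|m|<\frac34$, $|t|<\frac14$ and $|u|\le\frac12$, put $y(u)=H(m+ut)\,t$. The third derivatives of $\omega$ are symmetric, so \eqref{conn} gives
\[
y_i'(u)=t\cdot(\partial_iH)\,t=2(\Gamma_it)\cdot y(u),
\]
with $\partial_iH$ and $\Gamma_i$ evaluated at $m+ut$. This is a linear differential equation for $y$. Hence $y(u)=M(u)y(0)$, where the fundamental matrix $M=I+O(|t|)$ has all its derivatives in $(u,m,t)$ bounded in terms of the $K_\alpha$.

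For $0\le s\le1$ define
\begin{gather*}
F_s(m,t)=\int_{-1/2}^{1/2}t\cdot\nabla\omega(m+sut)\,du,\\
M_0=\int_{-1/2}^{1/2}M(su)\,du,\qquad M_1=\int_{-1/2}^{1/2}uM(su)\,du .
\end{gather*}
Then $\nabla_mF_s=M_0y(0)$ and $\partial_sF_s=t\cdot M_1y(0)$. Also $M_0=I+O(|t|)$ and $M_1=O(|t|)$. For $|t|<\rho$, with $\rho$ small, the vector field $\Xi_s=-(M_1M_0^{-1})^Tt$ is therefore $O(|t|^2)$, has bounded derivatives, and satisfies
\[
\partial_sF_s+\Xi_s\cdot\nabla_mF_s=0 .
\]
Let $\Phi(\cdot,t)$ be its flow from $s=0$ to $s=1$. Then $F_1(\Phi(k,t),t)=F_0(k,t)$, which is \eqref{mv}. If $\rho$ is small enough, the flow and its inverse move points by less than $\frac14$, and the remaining claims follow.
\end{proof}

Let $\cB_h$ be the set of functions $g:\RR^d\to\CC$ with $|g|\le1$ whose Fourier transform is supported in $\{|t|\le h\}$. By Bernstein's inequality, the first and second directional derivatives of such a function are bounded by $h$ and $h^2$. Our central estimate is that, for a regular walk,
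\begin{equation}\label{key}
|Eg(X_n)-Eg(nY)|\le Ch\qquad\text{for all } h>0,\ g\in\cB_h,\ n\ge0 .
\end{equation}
For $g(x)=e^{it\cdot x}$ this bounds the difference of the characteristic functions by $C|t|$. The corresponding bound in \cite{hm} is $C(|t|+nt^2)$.

To prove \eqref{key}, we may assume that $g(x)=\int\gamma(t)e^{it\cdot x}\,dt$ with $\gamma$ smooth and supported in $\{|t|\le h\}$. Indeed, we may multiply $g$ by $\phi(\epsilon x)$, where $\phi$ is the characteristic function of a smooth density of compact support, and let $\epsilon\to0$ at the end. Multiplication by $g$ in position space is then the operator
\[
(Gu)(k)=\int\gamma(t)\,u(k+t)\,dt .
\]
It has norm at most $1$, it enlarges supports by at most $h$, and $Eg(X_n)=\langle\Psi_n,G\Psi_n\rangle$.

For a smooth function $a$ on $\KK^d$ with Fourier coefficients $\hat a(y)$, put $\|a\|_*=\sum_y|y|\,|\hat a(y)|$. Commuting $G$ with $e^{iy\cdot k}$ replaces $g$ by a difference with step $y$. Hence
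\begin{equation}\label{comm}
\|[a,G]\|\le h\|a\|_*,\qquad \|[a,[a,G]]\|\le h^2\|a\|_*^2 .
\end{equation}
Suppose that $a$ is supported in a ball of radius $2r\le1$, and that $|\partial^\alpha a|\le Kr^{-|\alpha|}$ for $|\alpha|\le d+2$. Then $|\hat a(y)|\le CKr^d(1+r|y|)^{-d-2}$, and so
\begin{equation}\label{wiener}
\|a\|_*\le CK/r .
\end{equation}

\emph{Localization.} By \eqref{bounds}, Lemma \ref{mvt} applies to each $\omega_j$ on each ball in (iii), rescaled to unit radius, with one value of $\rho$. Take a Whitney partition of $\{\delta>0\}$ \cite[Theorem 1.4.10]{hor}, and divide by the square root of its sum of squares. We obtain balls $B_\nu$ of bounded overlap, with centres $k_\nu$ and radii $r_\nu=\rho\,\delta(k_\nu)/16$, and real functions $\chi_\nu\in C_c^\infty(B_\nu)$ such that
\[
\sum_\nu\chi_\nu^2=1\ \text{ on }\{\delta>0\},\qquad |\partial^\alpha\chi_\nu|\le C_\alpha r_\nu^{-|\alpha|}.
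\]
Write $b_\nu=b(k_\nu)$, and let $\sum'$ denote summation over the $\nu$ with $r_\nu\ge h$. By (i)--(iii),
\begin{equation}\label{sums}
{\sum}'\Bigl(hb_\nu+\frac{h^2}{r_\nu^2}\Bigr)r_\nu^d
\le Ch\int b\,dk+Ch^2\int_{\delta\ge h}\delta^{-2}\,dk\le Ch .
\end{equation}

The function $\theta=1-\sum'\chi_\nu^2$ vanishes outside $\{\delta\le Ch\}$. As in the IMS localization formula \cite{cfks},
\[
G=\tfrac12(\theta G+G\theta)+{\sum}'\Bigl(\chi_\nu G\chi_\nu+\tfrac12[\chi_\nu,[\chi_\nu,G]]\Bigr).
\]
We take expectations in $\Psi_n$, noting that $|\Psi_n(k)|=|\Psi_0(k)|\le C$. The first term involves only the restriction of $\Psi_n$ to $\{\delta\le Ch+h\}$, so it contributes $O(h)$ by (i). The $\nu$th double commutator involves only the restriction to the doubled ball $2B_\nu$, so it contributes $O(h^2r_\nu^{d-2})$ by \eqref{comm} and \eqref{wiener}. Thus, by \eqref{sums},
\begin{equation}\label{loc}
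Eg(X_n)={\sum}'\langle\chi_\nu\Psi_n,G\chi_\nu\Psi_n\rangle+O(h).
\end{equation}

\emph{Separation of the eigenvalues.} Fix $\nu$ with $r_\nu\ge h$, and write $\chi$, $r$, $B$ for $\chi_\nu$, $r_\nu$, $B_\nu$. Then
\[
\chi\Psi_n=\sum_jw_ja_j,\qquad\text{where } w_j=\chi e^{in\omega_j},\quad a_j=P_j\Psi_0 .
\]
On $2B$ we have $|\partial^\alpha\nabla a_j|\le C_\alpha b_\nu r^{-|\alpha|}$ by \eqref{bounds}. Let $\tilde\chi$ be a cutoff at scale $r$, equal to $1$ on $B$ and supported in $2B$, and put
\[
\tilde a_l=a_l(k_\nu)+\tilde\chi\,\bigl(a_l-a_l(k_\nu)\bigr).
\]
This equals $a_l$ on $B$, and its components satisfy $\|\cdot\|_*\le Cb_\nu$ by \eqref{wiener}. For $j\ne l$, \eqref{comm} gives
\begin{equation}\label{cross}
\langle w_ja_j,Gw_la_l\rangle=\langle w_ja_j,\tilde a_l\,Gw_l\rangle+O(hb_\nu r^d)=O(hb_\nu r^d),
\end{equation}
because $a_j(k)$ and $a_l(k)$ are orthogonal at every $k\in B$.

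\emph{A single eigenvalue.} Write $\omega=\omega_j$ and $v=\chi a_j$. Since $b_\nu r\le C$, we have $|\partial^\alpha v|\le C_\alpha r^{-|\alpha|}$. The diagonal term $T=\langle w_ja_j,Gw_ja_j\rangle$ equals
\[
\iint\gamma(t)\,e^{in[\omega(m+t/2)-\omega(m-t/2)]}\,
\bigl\langle v(m-\tfrac t2),v(m+\tfrac t2)\bigr\rangle\,\frac{dm}{(2\pi)^d}\,dt .
\]
The last factor vanishes unless $m\in B$ and $|t|<2r$. By the choice of $r$, we may substitute $m=\Phi(k,t)$, where $\Phi$ is the map of Lemma \ref{mvt} scaled back to the original ball. Here $k$ ranges over a ball of volume $O(r^d)$. By \eqref{mv},
\begin{gather*}
T=\iint\gamma(t)\,e^{int\cdot\nabla\omega(k)}\sigma(k,t)\,dt\,\dk,\\
\sigma(k,t)=\bigl\langle v(\Phi-\tfrac t2),v(\Phi+\tfrac t2)\bigr\rangle\det\partial_k\Phi .
\end{gather*}
The amplitude $\sigma$ does not depend on $n$. It is supported in $|t|\le2r$, and $|\partial_t^\alpha\sigma|\le C_\alpha r^{-|\alpha|}$. Therefore $\sigma(k,t)=\int W(k,y)e^{it\cdot y}\,dy$ with $\int|y|^2|W|\,dy\le Cr^{-2}$, and
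\[
T=\iint g\bigl(n\nabla\omega(k)+y\bigr)\,W(k,y)\,dy\,\dk .
\]
Since $\Phi(k,t)=k+O(|t|^2)$ and $\chi$ is real,
\begin{gather*}
\int W\,dy=\sigma(k,0)=\chi^2|a_j|^2,\\
\int yW\,dy=-i\nabla_t\sigma(k,0)=\chi^2\Imag\langle a_j,\nabla a_j\rangle=O(b_\nu).
\end{gather*}
Taylor's formula for $g$ about $n\nabla\omega(k)$ now gives
\begin{equation}\label{diag}
T=\int g(n\nabla\omega_j)\,\chi^2|a_j|^2\,\dk+O\Bigl(\bigl(hb_\nu+h^2r^{-2}\bigr)r^d\Bigr).
\end{equation}
Insert \eqref{cross} and \eqref{diag} into \eqref{loc}. The errors add up to $O(h)$ by \eqref{sums}. By \eqref{Y}, the main terms add up to $Eg(nY)+O(\int\theta\,dk)=Eg(nY)+O(h)$. This proves \eqref{key}.

We pass next to general test functions. Let $f$ have bounded derivatives up to order two, with norm $\|f\|_{C^2}$. Take an even Schwartz function whose Fourier transform equals $1$ near $0$ and is supported in the unit ball, and convolve $f$ with its dilate of width $2^{-l}$ and integral $1$. The result is within $C4^{-l}\|f\|_{C^2}$ of $f$. Taking successive differences, we get $f=\sum_{l\ge0}f_l$ with $f_l\in C4^{-l}\|f\|_{C^2}\,\cB_{2^l}$. Applying \eqref{key} to $f_l(\cdot/R)$ and summing over $l$, we find
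\begin{equation}\label{meso}
|Ef(X_n/R)-Ef(nY/R)|\le C\|f\|_{C^2}/R\qquad\text{for all }R>0 .
\end{equation}

To turn this into a coupling we use the maximal coupling of Markov chains of Griffeath and Goldstein \cite{coupling}. We include the short argument. Fix a random vector $\zeta$, independent of everything else, with a smooth density supported in the unit ball.

\begin{lemma}\label{couple}
Let $S,S'$ be random vectors, and let $\Delta(R)$ be the total variation distance between $S+R\zeta$ and $S'+R\zeta$. If $\Delta(R)\to0$ as $R\to\infty$, there is a coupling with $\PP(|S-S'|>2^{j+2})\le\Delta(2^j)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We follow two measures on pairs (initial point, current point), starting from the laws of $(S,S)$ and $(S',S')$. At stage $j=0,1,\dots$ we add $2^j\zeta_j$ to the current point in each, where the $\zeta_j$ are independent copies of $\zeta$. Let $\pi_j$ be the minimum of the two current-point marginals. From each measure remove a part with current-point marginal $\pi_j$, obtained by multiplying by the Radon--Nikodym derivative. Join the two removed parts by making the initial points conditionally independent given the common current point. The initial points so joined are at distance at most $2\sum_{i\le j}2^i<2^{j+2}$.

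The current-point marginals that remain are mutually singular. By induction, their difference is the difference of the laws of $S+\sum_{i\le j}2^i\zeta_i$ and $S'+\sum_{i\le j}2^i\zeta_i$. Each remaining measure therefore has mass at most $\Delta(2^j)$. This tends to $0$, so the joined parts add up to the required coupling.
\end{proof}

The functions $f(x)=\PP(x+\zeta\in D)$ are bounded in $C^2$, uniformly over Borel sets $D$. So \eqref{meso} gives $\Delta(R)\le C/R$ for $S=X_n$ and $S'=nY$, and Lemma \ref{couple} gives \eqref{main}. We have proved the following.

\begin{theo}\label{T1}
For every regular walk, and in particular for every walk on $\ZZ$, the estimates \eqref{key} and \eqref{meso} hold, and for each $n$ there is a coupling of $X_n$ and $Y$ that satisfies \eqref{main}.
\end{theo}

Rates of convergence follow quickly. Write $W_1$ for the Wasserstein distance, the infimum of the mean distance over all couplings.

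\begin{coro}
For a regular walk and $n\ge2$:
\begin{enumerate}
\item[(a)] $|Ef(X_n/n)-Ef(Y)|\le C\|f\|_{C^2}/n$.
\item[(b)] $W_1(X_n/n,Y)\le Cn^{-1}\log n$.
\item[(c)] The Prokhorov distance between $X_n/n$ and $Y$ is at most $Cn^{-1/2}$.
\item[(d)] If $D$ is a Borel set and $\PP(\dist(Y,\partial D)\le\epsilon)\le K\epsilon^\beta$ for all $\epsilon>0$, then
\[
|\PP(X_n/n\in D)-\PP(Y\in D)|\le(K+C)\,n^{-\beta/(1+\beta)} .
\]
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) is \eqref{meso} with $R=n$. For (b), we have $E|X_n-nY|^2\le Cn^2$, because $\|\nabla\Psi_n\|\le Cn$ and $Y$ is bounded. Hence
\[
E|X_n-nY|\le1+\int_1^{n^2}\frac CR\,dR+n^{-2}E|X_n-nY|^2\le C\log n .
\]
For (c), take $R=\sqrt n$ in \eqref{main}. In (d), the difference is at most $K\epsilon^\beta+C/(n\epsilon)$, and we take $\epsilon=n^{-1/(1+\beta)}$.
\end{proof}

The L\'evy distance is at most the Prokhorov distance, so (c) improves the rate $n^{-1/3}$ of \cite{hm} to $n^{-1/2}$ for our class of walks. (That paper also allows less smooth $U$ and $\Psi_0$, and infinite coins. We do not claim that (c) is optimal.)

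Part (d) gives a Berry--Esseen theorem on the line for coins of any size. Suppose that no $\omega_j'$ is constant, and that the zeros of the $\omega_j''$ have order at most $\ell-2$. Then $\meas\{k:|\omega_j'(k)-y|\le\epsilon\}\le C\epsilon^{1/(\ell-1)}$ uniformly in $y$, and so
\begin{equation}
\sup_y|\PP(X_n/n\le y)-\PP(Y\le y)|\le Cn^{-1/\ell}.
\end{equation}
Two-state coins with non-zero entries have $\ell=3$, and we recover the optimal rate of \cite{hm}.

As an example, take the Hadamard walk, with
\[
U(k)=\frac1{\sqrt2}\begin{pmatrix}e^{ik}&e^{ik}\\ e^{-ik}&-e^{-ik}\end{pmatrix},\qquad
\Psi_0(k)=w=\begin{pmatrix}1\\0\end{pmatrix}.
\]
We show that its interference fringes, familiar from \cite{st}, prevent any improvement of \eqref{main}. One eigenvalue is $e^{i\omega(k)}$, where $\sin\omega=2^{-1/2}\sin k$ and $|\omega|\le\pi/4$. Let $P(k)$ be its projection, and note that $P(0)w\ne0$. Since $U(k+\pi)=-U(k)$, the other eigenvalue is $-e^{i\omega(k+\pi)}$, with projection $P(k+\pi)$. Hence
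\[
\psi_n(x)=\bigl(1+(-1)^{n+x}\bigr)I_n(x),\qquad
I_n(x)=\int_{-\pi}^{\pi}e^{i(n\omega(k)-kx)}P(k)w\,\frac{dk}{2\pi}.
\]
The velocity $V(k)=\omega'(k)=\cos k/\sqrt{1+\cos^2k}$ is even and decreases on $[0,\pi]$, with $-V'(k)$ of order $k$ for small $k>0$.

Let $s$ be small and $\Lambda=ns^3$ large. The interval $J=[nV(2s),nV(s)]$ has length of order $ns^2$. For $x\in J$ define $\kappa\in[s,2s]$ by $nV(\kappa)=x$, and put $\vartheta(x)=n\omega(\kappa)-\kappa x-\pi/4$. Then $\vartheta'(x)=-\kappa$.

Split $I_n$ by a cutoff in $k/s$ that equals $1$ on $[-3,3]$ and is supported in $[-4,4]$. In the outer part the derivative of the phase is piecewise monotone and at least $cns^2$ in modulus. This part is $O(1/(ns^2))$ by van der Corput's lemma \cite[Chapter VIII]{stein}. In the inner part put $k=su$. The phase becomes $\Lambda$ times
\[
s^{-3}\bigl(\omega(su)-suV(\kappa)\bigr).
\]
This function is smooth in $(u,s,\kappa/s)$ up to $s=0$, and its only critical points $u=\pm\kappa/s$ are uniformly non-degenerate. Stationary phase therefore gives, uniformly in $x\in J$,
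\[
I_n(x)=\bigl(2\pi n|V'(\kappa)|\bigr)^{-1/2}
\Bigl(e^{i\vartheta}P(\kappa)w+e^{-i\vartheta}P(-\kappa)w+O(\Lambda^{-1/2})\Bigr).
\]
Since $P(\pm\kappa)=P(0)+O(s)$, we obtain
\begin{equation}\label{fringe}
\PP(X_n=x)\le\frac{C_1}{ns}\bigl(\cos^2\vartheta(x)+s^2+\Lambda^{-1}\bigr),\qquad x\in J\cap\ZZ .
\end{equation}
On the other hand, by \eqref{Y}, the density of $nY$ on $J$ is at least $|P(\kappa)w|^2/(2\pi n|V'(\kappa)|)\ge c_1/(ns)$.

Fix a small $\epsilon>0$ with $90C_1\epsilon^2\le c_1$. Given $1\le R\le\epsilon^{5/3}n^{1/3}$, take $s=\epsilon/R$, so that $s\le\epsilon$ and $\Lambda\ge\epsilon^{-2}$. The middle third of $J$ contains $L\ge c_2\Lambda$ zeros of $\cos\vartheta$, spaced at least $\pi/(2s)$ apart. Let $D$ and $D'$ be the sets of points within $R$ and within $2R$ of these zeros. Each is a union of $L$ disjoint subintervals of $J$. The set $D'$ contains at most $5LR$ integers, and $|\cos\vartheta|\le4\epsilon$ on it. By \eqref{fringe}, any coupling satisfies
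\begin{align*}
\PP(|X_n-nY|>R)&\ge\PP(nY\in D)-\PP(X_n\in D')\\
&\ge\frac{LR}{ns}\bigl(2c_1-90C_1\epsilon^2\bigr)\ge\frac{c_1c_2\epsilon^2}{R}.
\end{align*}
Integrating over $R$ gives a lower bound for $W_1$, and we arrive at the following.

\begin{theo}\label{Tsharp}
For this Hadamard walk there is $c>0$ such that every coupling of $X_n$ and $Y$ satisfies
\[
\PP(|X_n-nY|>R)\ge c/R\qquad\text{for }1\le R\le cn^{1/3}.
\]
Consequently $W_1(X_n/n,Y)$ is of exact order $n^{-1}\log n$ as $n\to\infty$.
\end{theo}

\section{Strong approximation for $d$-dimensional quantum walks}

When $d\ge2$, Rellich's theorem fails. Eigenvalues may meet in conical or worse singularities, and their Hessians may degenerate on large sets. We show that every walk is regular nevertheless. The function $\delta$ will be the distance to a suitable \emph{complex} hypersurface.

Choose $\tau\in(0,1]$ such that $U$ extends holomorphically to the tube
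\[
\mathcal T=\{z\in\CC^d/2\pi\ZZ^d:|\Imag z|<3\tau\}.
\]
Let $\cA$ be the ring of holomorphic functions on $\mathcal T$. For non-zero $q\in\cA$ put $\delta_q(z)=\min\{\tau,\dist(z,\{q=0\})\}$. We use standard facts on holomorphic functions from \cite{gr}, chiefly the Weierstrass preparation theorem.

\begin{lemma}\label{weier}
Let $q\in\cA$ be non-zero. There is a constant $C$, depending on $q$, such that
\begin{enumerate}
\item[(a)] $\delta_q(z)\,|\nabla q(z)|\le C|q(z)|$ whenever $|\Imag z|\le\tau$;
\item[(b)] $\meas\{k\in\KK^d:\delta_q(k)\le r\}\le Cr$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $z_0$, choose a basis of real unit vectors $e$ such that $q$ does not vanish identically near $z_0$ on any of the lines $z_0+\CC e$. For each such $e$, near $z_0$, the function $q$ is a non-vanishing function times a monic polynomial in the $e$-coordinate. Hence, near $z_0$ and off the zeros of $q$,
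\[
\Bigl|\frac{\partial_eq(z)}{q(z)}\Bigr|\le C+\sum_l\frac1{|z-z_l|},
\]
where the $z_l$ are a bounded number of zeros of $q$ on the line $z+\CC e$, depending only on that line. By compactness this gives (a). By Fubini's theorem along real lines it also gives
\begin{equation}\label{weak}
\meas\{k\in\KK^d:|\nabla q(k)|\ge|q(k)|/r\}\le Cr .
\end{equation}

For (b) we may assume that $r$ is small. By compactness there is $p\ge1$ with $\max_{|\alpha|\le p}|\partial^\alpha q|\ge c$ on $\KK^d$. Apply \eqref{weak}, with $4dr$ in place of $r$, to each derivative of $q$ of order less than $p$ that does not vanish identically. Outside a set of measure $Cr$ we get $|\partial^\alpha q(k)|\le(4dr)^{-|\alpha|}|q(k)|$ for all $|\alpha|\le p$. In particular $|q(k)|\ge c(4dr)^p$. For complex $z$ with $|z-k|\le r$, Taylor's formula gives
\[
|q(z)-q(k)|\le(e^{1/4}-1)|q(k)|+Cr^{p+1}<|q(k)| .
\]
So $\delta_q(k)>r$ at such points $k$.
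\end{proof}

\emph{Choice of $\delta$.} Near a real point where the number of distinct eigenvalues of $U$ is maximal, these eigenvalues $\lambda_j=e^{i\omega_j}$ and their projections $P_j$ are analytic, as one sees from the Riesz formula for $P_j$. Moving the point slightly, we may assume the same of the distinct eigenvalues $\xi_{ja}$ and the projections $\Pi_{ja}$ of each Hessian
\[
H_j=-i\nabla(\nabla\lambda_j/\lambda_j)=\sum_a\xi_{ja}\Pi_{ja}.
\]
We call the functions $\frac12(P_j+P_j^T)_{lm}$ and $\frac1{2i}(P_j-P_j^T)_{lm}$ the \emph{parts} of $P_j$. At real points they are the real and imaginary parts of its entries. Let $\cF$ be the finite set of non-zero germs, at the chosen point, among the following:
\begin{itemize}
\item the $\lambda_j$, the $\xi_{ja}$, and the differences $\lambda_j-\lambda_l$ and $\xi_{ja}-\xi_{ja'}$;
\item the entries of the $\Pi_{ja}$;
\item the parts of the $P_j$, and their first partial derivatives.
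\end{itemize}

The meromorphic germs that are algebraic over the fraction field of $\cA$ form a field. This field is closed under differentiation and contains every meromorphic germ that is algebraic over it. Spectral projections are rational in the matrix and its eigenvalues. Thus every $f\in\cF$ is algebraic, and has a minimal equation
\begin{equation}\label{minpoly}
c_pf^p+\dots+c_1f+c_0=0,\qquad c_i\in\cA,\quad c_0c_p\not\equiv0 .
\end{equation}
Let $Q\in\cA$ be the product of the discriminants and all non-zero coefficients of these equations. Let $\delta$ be the restriction of $\delta_Q$ to $\KK^d$. Property (i) is then Lemma \ref{weier}(b).

On the connected set $\mathcal T\setminus\{Q=0\}$, the roots of \eqref{minpoly} are finite, simple and non-zero. So each $f\in\cF$ continues analytically along every path in this set, without ever vanishing. Given a real $k_0$ with $\delta_0=\delta(k_0)>0$, continue all of $\cF$ along one path to $k_0$, and then over the complex ball $|z-k_0|<\delta_0$.

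Algebraic and differential identities persist under continuation. In particular $U=\sum_j\lambda_jP_j$, with distinct $\lambda_j$ and complementary non-zero idempotents $P_j$. At real points this must be the spectral decomposition of the unitary matrix $U$. Hence $|\lambda_j|=1$ there, the $P_j$ are orthogonal projections, and $H_j$ is real and symmetric. For the same reason the $\xi_{ja}$ are real there, and the $\Pi_{ja}$ are real orthogonal projections.

\emph{A Harnack inequality.} We claim that, uniformly in $k_0$,
\begin{equation}\label{harnack}
C^{-1}\le|f(z)/f(k_0)|\le C\qquad\text{for } f\in\cF,\ |z-k_0|\le\delta_0/2 .
\end{equation}
On this smaller ball each non-zero coefficient $c_i$ has $\delta_{c_i}\ge\delta_0/2$. So, by Lemma \ref{weier}(a), $|c_i(z)|$ is within a constant factor of $|c_i(k_0)|$. At each $z$, the two largest terms of \eqref{minpoly} are within a factor $p$ of each other in modulus. Hence $\log|f(z)|$ lies within $C$ of one of the numbers
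\[
\frac1{l-i}\log\Bigl|\frac{c_i(k_0)}{c_l(k_0)}\Bigr|,\qquad i<l,\quad c_ic_l\not\equiv0 .
\]
The range of $\log|f|$ on the ball is thus an interval covered by boundedly many intervals of bounded length. This proves \eqref{harnack}.

\emph{The Hessians.} Fix $j$ and drop it from the notation. Summing over those $a$ for which $\xi_a\not\equiv0$, define
\[
\Gamma_i=\sum_a\Bigl(\frac{\partial_i\xi_a}{2\xi_a}\,\Pi_a+\Pi_a\,\partial_i\Pi_a\Bigr).
\]
Then
\[
H\Gamma_i=\sum_a\bigl(\tfrac12(\partial_i\xi_a)\Pi_a+\xi_a\Pi_a\partial_i\Pi_a\bigr).
\]
Adding the transpose, and using $\partial_i\Pi_a=\Pi_a\partial_i\Pi_a+(\partial_i\Pi_a)\Pi_a$, we obtain \eqref{conn}. By \eqref{harnack}, the functions $\Pi_a$, $\xi_a/\xi_a(k_0)$ and $\xi_a(k_0)/\xi_a$ are bounded by $C$ on the complex ball of radius $\delta_0/2$. Cauchy's estimates now give the first bound in \eqref{bounds}.

\emph{The projections.} Put $b=1+\sum|\partial_if|$, where the sum is over all $i$ and all parts $f$ of all the $P_j$. This does not depend on the labelling of the eigenvalues. By \eqref{harnack}, $b$ varies by at most a constant factor on the ball of radius $\delta_0/2$, and Cauchy's estimates give the second bound in \eqref{bounds}. The parts themselves are bounded by $C$ on that ball, so $b(k_0)\le C/\delta_0$.

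It remains to show that $b$ is integrable. For $k'\in\KK^{d-1}$, let $Z(k')$ be the number of zeros of $Q(\cdot,k')$ on $\KK$. Each zero is the centre of an arc of length $2r$ on which $\delta\le r$. By Fatou's lemma and (i),
\[
\int Z(k')\,dk'\le\liminf_{r\to0}\frac{\meas\{\delta\le r\}}{2r}<\infty .
\]
On an arc free of zeros, each part $f$ is real and bounded by $1$. It is also monotone there, since $\partial_1f$ is either identically zero or never zero. Its variation on the arc is therefore at most $2$, and
\[
\int\sum_f|\partial_1f|\,dk\le C\int\bigl(Z(k')+1\bigr)\,dk'<\infty .
\]
The other coordinates are treated in the same way. Thus (i)--(iii) hold, and Theorem \ref{T1} yields our main result.

\begin{theo}\label{Td}
Let $d,N\ge1$, let $U$ be any real-analytic map from $\KK^d$ to the unitary $N\times N$ matrices, and suppose that $X_0$ has all moments. There is a constant $C$ such that, for every $n$, the position $X_n$ and the velocity $Y$ of \eqref{Y} can be coupled with
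\[
\PP\bigl(|X_n-nY|>R\bigr)\le C/R\qquad\text{for all }R>0 .
\]
The estimates \eqref{key} and \eqref{meso}, and parts (a)--(d) of the Corollary, hold as well.
\end{theo}

The theorem covers, for example, the Grover walk on $\ZZ^2$ \cite{wkkk}, whose eigenvalues meet conically and whose limit law may have an atom at the origin. It is optimal in every dimension. Indeed, the first coordinate of a tensor product of $d$ Hadamard walks, each started as in Section II, is the walk of Theorem \ref{Tsharp}. So neither $1/R$ nor $n^{-1}\log n$ can be replaced by a quantity of smaller order.

\begin{remark}
Some condition on the initial state is needed for \eqref{main}, as the case $n=0$ shows. However, \emph{for every unit vector $\Psi_0$ there are couplings under which the sequence $X_n-nY$ is tight.} To see this, approximate $\Psi_0$ as in \cite{gjs}, by a state of finite support at distance less than $\epsilon$. This changes the laws of $X_n$ and $Y$ by at most $2\epsilon$ in total variation, uniformly in $n$. In the notation of Lemma \ref{couple}, it follows that $\Delta(R)\le4\epsilon+C_\epsilon/R$ for all $n$. Hence $\Delta(R)\to0$ uniformly in $n$, and that lemma gives the claim. The error $o(n)$ in the weak limit theorems of \cite{gjs,sako} may thus be replaced by an error bounded in probability, with no further hypothesis.
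\end{remark}

\section{Further extensions}

Time entered the proof of \eqref{main} only through the phases $n\omega_j$, and we never used that $n$ is an integer. Theorem \ref{Td} therefore holds in continuous time for the evolution $e^{inA(k)}$, $n\ge0$, where $A(k)$ is Hermitian and real-analytic. One takes the $\omega_j$ to be the eigenvalues of $A$, and uses them in place of the $\lambda_j$ in $\cF$. Coins that are periodic in space are covered by enlarging the unit cell.

Tightness also extends to position-dependent walks that scatter, such as those studied by Suzuki \cite{suzuki}. Let $\tilde U$ be a unitary operator on $\ell^2(\ZZ^d;\CC^N)$, and suppose that
\[
\|\tilde U^n\psi_0-U^n\psi_+-\tilde U^n\psi_{\rm p}\|\to0,
\]
where $\psi_+$ lies in the absolutely continuous subspace of a walk $U$, and $\psi_{\rm p}$ lies in the closed span of the eigenvectors of $\tilde U$. The orbit of $\psi_{\rm p}$ is precompact, so its position measures are tight, while $U^n\psi_+$ tends to $0$ on every finite set. The law of $X_n$ is therefore within $o(1)$, in total variation, of the sum of these two position measures. Let the law of $Y$ be the measure \eqref{Y} for $\psi_+$, plus an atom of mass $\|\psi_{\rm p}\|^2$ at the origin. By the Technical remark, $X_n-nY$ is again tight under suitable couplings.

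\begin{thebibliography}{99}
\bibitem{kmt} J. Koml\'os, P. Major and G. Tusn\'ady, Z. Wahrsch. Verw. Gebiete \textbf{32}, 111 (1975); \textbf{34}, 33 (1976).
\bibitem{konno} N. Konno, Quantum Inf. Process. \textbf{1}, 345 (2002); J. Math. Soc. Japan \textbf{57}, 1179 (2005).
\bibitem{gjs} G. Grimmett, S. Janson and P. F. Scudo, \emph{Weak limits for quantum random walks}, Phys. Rev. E \textbf{69}, 026119 (2004).
\bibitem{sako} H. Sako, \emph{Convergence theorems on multi-dimensional homogeneous quantum walks}, arXiv:1903.09342.
\bibitem{avww} A. Ahlbrecht, H. Vogts, A. H. Werner and R. F. Werner, J. Math. Phys. \textbf{52}, 042201 (2011).
\bibitem{st} T. Sunada and T. Tate, J. Funct. Anal. \textbf{262}, 2608 (2012).
\bibitem{cj} Z. Chen and H. Jiang, \emph{Logarithm laws for discrete-time quantum walks}, arXiv:2612.30755.
\bibitem{cjww} C. Cedzich, A. Joye, A. H. Werner and R. F. Werner, \emph{Exponential tail estimates for quantum lattice dynamics}, Ann. Henri Poincar\'e (2025).
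\bibitem{hm} B. Hinrichs and P. Mittenb\"uhler, \emph{On the optimal rate of convergence for translation-invariant 1D quantum walks}, arXiv:2511.13409.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).
\bibitem{moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, 1990).
\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987).
\bibitem{coupling} D. Griffeath, Z. Wahrsch. Verw. Gebiete \textbf{31}, 95 (1975); S. Goldstein, \emph{ibid.} \textbf{46}, 193 (1979).
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993).
\bibitem{gr} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables} (Prentice-Hall, 1965).
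\bibitem{wkkk} K. Watabe, N. Kobayashi, M. Katori and N. Konno, Phys. Rev. A \textbf{77}, 062331 (2008).
\bibitem{suzuki} A. Suzuki, Quantum Inf. Process. \textbf{15}, 103 (2016).
\end{thebibliography}

\end{document}
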